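\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Euc}{\mathbb E}
\newcommand{\Hilb}{\mathscr H}
\newcommand{\K}{\mathrm K}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\Cl}{\mathrm C\ell}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\ind}{ind}

\title[Domain walls and bulk-edge correspondence]{Domain walls and the bulk-edge correspondence for controlled topological phases}
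\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kubota's bulk-edge correspondence for controlled topological phases, in every dimension and for all the twisted crystalline symmetries of the original theorem. Both indices are computed by adding a slowly varying position operator to a Fredholm-type cycle. Their equality then comes from a straight-line homotopy between a half-space Hamiltonian and a domain wall. The proof uses neither the coarse Baum--Connes isomorphism nor a Mayer--Vietoris sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An insulator with a topologically nontrivial bulk carries gapless states on its boundary, and the bulk invariant counts them. This \emph{bulk-edge correspondence} was established for the integer quantum Hall effect by Hatsugai \cite{Hat93}. Kellendonk, Richter and Schulz-Baldes \cite{KRS02} described the passage from bulk to edge as the boundary map of a Toeplitz extension, which allowed them to include disorder. Their method has been extended to all dimensions \cite{PS16} and all ten Altland--Zirnbauer classes \cite{BKR17,AMZ20}.

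Kubota \cite{Kub17} proved a version in which the atoms form a Delone set and the symmetry is a twisted group action in the sense of Freed and Moore \cite{FM13}. Rotations, reflections and translations along the edge may thus be combined with antiunitary and chiral symmetries. His indices are defined by inverting the coarse assembly map and applying a Thom isomorphism. His proof rests on a twisted equivariant coarse Baum--Connes theorem, obtained from the Higson--Kasparov theorem and a localization algebra, and on the compatibility of assembly with the Mayer--Vietoris sequences of $\K$-homology and of Roe algebras.

Other arguments are available when there is less symmetry. Ewert and Meyer \cite{EM19} treat the ten classes by iterating the coarse Mayer--Vietoris sequence. The iteration uses a flag of subspaces, which a point group need not preserve. Martinian and Stoiber \cite{MS26} treat curved boundaries in the complex classes by factorizing the position Dirac class in a nonseparable version of $\mathrm{KK}$-theory. In dimension two there is a proof by homotopies of Fredholm operators \cite{FSSWY20}; see also \cite{DSZ26} for curved interfaces. We know of no second proof in the generality of \cite{Kub17}.

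In this paper we prove the full theorem by functional calculus. Every gapped Hamiltonian is stably homotopic to one of the form $\sin \pi F-(\cos\pi F)\Gamma$, where $\Gamma$ is a grading and $F$ is an odd self-adjoint contraction with $1-F^2$ in the Roe algebra. Let $m$ be a function that passes slowly from $-1$ in the material to $+1$ in the vacuum. Up to small errors and operators located at the edge, $F$ and $m$ commute and satisfy $(1-F^2)(1-m^2)=0$. Their joint spectrum therefore lies on the boundary of a square. The half-space Hamiltonian and the \emph{domain wall} $F+m\Gamma$ become two plane curves parametrized by that boundary, and the segment between them misses the origin. Finally, adding the position operator of the edge to the domain wall produces exactly the operator that computes the bulk index. All the formulas respect any symmetry that is present.

We quote two general facts. The first is van Daele's exact sequence with its exponential formula, which holds for all graded $\mathrm C^*$-algebras and already underlies the definition of the assembly map. The second is the usual formula for a product with the Bott element. It serves only to check that our indices are those of \cite{Kub17}.

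The ingredients have precedents. Domain walls go back to Jackiw and Rebbi \cite{JR76}, and Bal \cite{Bal23} uses them to classify continuum Hamiltonians. Comparing a Toeplitz operator with a Callias-type operator is the method of Higson \cite{Hig91} and Bunke \cite{Bun95} for partitioned manifolds. The operator \eqref{eq:L} is a form of the spectral localizer of Loring and Schulz-Baldes \cite{LS17}, with a bounded position operator as in \cite{BSW25}. Explicit passages between gapped operators and Fredholm cycles are developed in \cite{BKR20}. Kubota himself expresses his index as a pairing with the position operator, but deduces this from the Baum--Connes isomorphism. Our contribution is the direct argument that combines these ideas.

\section{Preliminaries}

Throughout, $G$ is a discrete group with an extension $1\to\Pi\to G\to Q\to1$, where $Q$ is finite and $\Pi$ is free abelian of rank $n$. We fix a twist $(\phi,c,\tau)$ pulled back from $Q$. Thus $\phi,c\colon G\to\Z_2$ are homomorphisms and $\tau$ is a $\phi$-twisted $2$-cocycle. The letter $M$ denotes a Euclidean space on which $G$ acts properly by isometries, and $V$ denotes a finite-dimensional orthogonal representation of $Q$.

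\subsection{Coarse $\mathrm C^*$-algebras}

\begin{defn}
A \emph{module over $M$} is a separable Hilbert space $\Hilb$ with a $\tau$-projective representation $U$ of $G$ and a nondegenerate covariant representation of $C_0(M)$. Here $U_g$ is unitary if $\phi(g)=0$ and antiunitary otherwise. An operator $T$ is \emph{admissible} if
\[
T=T^*,\qquad U_gTU_g^{-1}=(-1)^{c(g)}T\quad(g\in G).
\]
A \emph{grading} is an admissible unitary $\Gamma$ that commutes with $C_0(M)$.
\end{defn}

Bounded Borel functions on $M$ act on $\Hilb$. An operator $T$ is \emph{controlled} if for some $R>0$ we have $1_AT1_B=0$ whenever $d(A,B)>R$. It is \emph{locally compact} if $1_BT$ and $T1_B$ are compact for all bounded $B$. Let $E(M)$ be the norm closure of the $\Pi$-invariant controlled operators on $\Hilb$, and let $J(M)$ be the closure of those that are also locally compact. The ideal $J(M)\subset E(M)$ is the invariant Roe algebra of $\Hilb$.

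A module over $M\times V$ is a module over $M$ through the projection, and $E(M\times V)\subset E(M)$.

\begin{lem}\label{lem:basic}
Let $\Hilb$ be a module over $M\times V$.
\begin{enumerate}
\item If $K\in J(M\times V)$ and $h$ is a bounded Borel function on $V$ vanishing at infinity, then $hK,Kh\in J(M)$.
\item Let $T\in E(M\times V)$. Then $\|[h,T]\|\to0$ as the Lipschitz constant of $h\colon V\to[-2,2]$ tends to $0$. The convergence is uniform for $T$ in a compact set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By approximation, assume that $h$ has bounded support and that $K$ is controlled and locally compact. For bounded $B\subset M$, the operators $1_BhK$ and $hK1_B$ are supported over bounded subsets of $M\times V$, so they are compact. Take adjoints for $Kh$.

(2) By approximation, assume that $T$ is controlled with constant $R$. Let $h$ be $\kappa$-Lipschitz, put $\delta=2\kappa R$, and let $p_i$ be the indicator of $\{i\delta\le h<(i+1)\delta\}$. Then $p_iTp_k=0$ for $|i-k|\ge2$. So $h'=\sum_i i\delta p_i$ satisfies $[h',T]=\delta\sum_i(p_{i+1}Tp_i-p_{i-1}Tp_i)$. Since $\|h-h'\|\le\delta$, we get $\|[h,T]\|\le4\delta\|T\|$.
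\end{proof}

To discard both kinds of error at once, let $\mathscr A(M)$ be the $\mathrm C^*$-algebra of bounded families $(T_\kappa)_{0<\kappa\le1}$ in $E(M)/J(M)$, modulo the families that tend to $0$ as $\kappa\to0$. Suppose that every point of a line segment of self-adjoint families is invertible in $\mathscr A(M)$. Then, by compactness, the whole segment is invertible modulo $J(M)$ for all small $\kappa$.

\subsection{Twisted equivariant $\K$-theory}

For $j=0,-1$ we write
\[
\K_j(M)={}^\phi\K^Q_{j,c,\tau}(C^*_G(X)^\Pi)
\]
for the twisted equivariant $\K$-groups of the invariant Roe algebra of an invariant Delone set $X\subset M$, as in \cite{Kub16,Kub17}. The following description is all we need.

\begin{defn}
Let $\Hilb$ be a module over $M$.
\begin{itemize}
\item A \emph{cycle} is an admissible $T\in E(M)$ that is invertible modulo $J(M)$. It is \emph{trivial} if it is invertible.
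\item A \emph{graded cycle} is a cycle that anticommutes with a given grading $\Gamma$.
\item A \emph{gapped operator}, for a given grading $\Gamma$, is an invertible admissible $H\in\Gamma+J(M)$. It is \emph{trivial} if $H=\Gamma$.
\end{itemize}
For each of the three kinds, \emph{equivalence} is generated by norm-continuous paths, addition of trivial objects, and conjugation by controlled unitaries that intertwine the group actions and any given gradings.
\end{defn}

Functional calculus deforms every graded cycle into a \emph{normalized} one, that is, one with $\|F\|\le1$ and $1-F^2\in J(M)$.

\begin{thm}[van Daele \cite{vD88}; see {\cite[Section 5]{Kub16}} for twists]\label{thm:vD}
The equivalence classes of gapped operators form $\K_0(M)$, and those of cycles form $\K_{-1}(M)$. The classes of graded cycles are also in bijection with $\K_0(M)$. A normalized graded cycle $F$ corresponds to the gapped operator
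\begin{equation}\label{eq:HF}
H_F=-\exp(\pi\Gamma F)\Gamma=\sin\pi F-(\cos\pi F)\Gamma .
\end{equation}
\end{thm}

Here is how this form is read off from the references. Van Daele's theorem says that for a graded ideal $I$ of a real graded $\mathrm C^*$-algebra $B$, the sequence
\[
\DK(B)\to\DK(B/I)\xrightarrow{\partial}\DK(\Cl_1\hotimes I)\to\DK(\Cl_1\hotimes B)
\]
is exact. The groups consist of stable homotopy classes of odd self-adjoint unitaries. If $x\in B$ is an odd self-adjoint lift of such an element and $\rho$ generates $\Cl_1$, then $\partial$ gives the class of $-\exp(\pi\rho x)\rho$ relative to $\rho$.

We may work on the standard module over $X$, which has every graded twisted representation of every stabilizer with infinite multiplicity. Indeed, an equivariant partition of unity embeds any module in it by a controlled isometry, and infinite repetition shows that it absorbs that module. Admissible operators on the standard module are the odd self-adjoint elements of $A=(E(M)\otimes\Cl_1)^Q$, where $q\in Q$ acts on the generator of $\Cl_1$ by $(-1)^{c(q)}$. The statement on gapped operators is then the definition of $\K_0(M)$. Operators anticommuting with $\Gamma$ lie in the graded commutant $A'$ of $\Gamma$, and $A=\Cl_1\hotimes A'$ with $\rho=\Gamma$. For $B=A$ and $B=A'$ the outer groups vanish by the swindle $T\mapsto T\otimes1_{\ell^2}$. So $\partial$ is bijective, which gives the other two statements.

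We write $\K_j(M;V)$ for the groups with the Roe algebra tensored by $\Cl(V)$. Their cycles, graded when $j=0$, live on modules with a linear family of skew-adjoint operators $r(v)$, $v\in V$. These commute with $C_0(M)$, anticommute with the cycle and with the grading, and satisfy
\[
r(v)^2=-|v|^2,\qquad U_g\,r(v)\,U_g^{-1}=(-1)^{c(g)}r(gv).
\]
If $V=W\oplus\R e$ with $e$ an invariant unit vector, Clifford periodicity gives
\begin{equation}\label{eq:per}
\K_0(M;V)\cong\K_{-1}(M;W).
\end{equation}
This isomorphism restricts a graded cycle to the $+1$ eigenspace of $r(e)\Gamma$.

\subsection{Localizers and the assembly map}

Let $S_V$ be the exterior algebra of $V$, with parity operator $\varepsilon$, and put
\[
\ell(v)=v\wedge{}+v\lrcorner\,,\qquad r(v)=v\wedge{}-v\lrcorner\,.
\]
The operators $\ell(v)$, $r(v')$, $\varepsilon$ anticommute pairwise, and $\ell(v)^2=|v|^2$. If $\Hilb$ is a module over $M\times V$, then $S_V\otimes_\R\Hilb$ is a module over $M$ on which $g$ acts by $g\varepsilon^{c(g)}\otimes U_g$. It carries the operators $r(v)$, and it has the grading $\varepsilon\Gamma$ if $\Hilb$ has the grading $\Gamma$.

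\begin{defn}
A \emph{cutoff of slope $\kappa$} is a $Q$-equivariant $\kappa$-Lipschitz map $f\colon V\to V$ such that $|f|\le2$ and $\langle f(v),v\rangle\ge|v|-C$ for some constant $C$. The \emph{localizer} of a cycle $T$ over $M\times V$ is
\begin{equation}\label{eq:L}
L_f(T)=\ell(f)+\varepsilon T\quad\text{on } S_V\otimes\Hilb .
\end{equation}
\end{defn}

The cutoffs of slope $\kappa$ form a convex set, which contains
\[
f_\kappa(v)=\frac{\kappa v}{\max(1,\kappa|v|)} .
\]
The localizer is admissible and anticommutes with $r(V)$. It anticommutes with $\varepsilon\Gamma$ if $T$ is graded.

\begin{lem}\label{lem:loc}
For each cycle $T$ there is $\kappa>0$ such that $L_f(T)$ is a cycle over $M$ for all cutoffs $f$ of slope $\kappa$. Its class does not depend on $f$, and $[T]\mapsto[L_f(T)]$ defines homomorphisms
\[
\Loc_V\colon\K_j(M\times V)\to\K_j(M;V),\qquad j=0,-1.
\]
\end{lem}

\begin{proof}
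Choose $0<\eta\le1$ with $T^2\ge\eta$ modulo $J(M\times V)$. Then $K=(\eta-T^2)_+$ lies in $J(M\times V)$. Put $h=\min(1,|f|)$. Since $1-h$ vanishes at infinity, Lemma~\ref{lem:basic}(1) gives $K=hKh\le|f|^2$ modulo $J(M)$. Hence, modulo $J(M)$,
\[
L_f(T)^2=|f|^2+T^2+\varepsilon[T,\ell(f)]\ \ge\ \eta-\|[T,\ell(f)]\|\ \ge\ \eta/2
\]
for small slope, by Lemma~\ref{lem:basic}(2). Convexity gives independence of $f$.

The estimate is uniform along a path of cycles. If $T$ is invertible, we can take $K=0$, and then $L_f(T)$ is invertible. If $u$ is a controlled unitary intertwiner, then $u^*L_f(uTu^*)u-L_f(T)=u^*[\ell(f),u]$ has small norm for small slope. So the construction respects equivalence, and it is clearly additive.
\end{proof}

We now recall the two maps from which the indices of \cite[Section 2.3]{Kub17} are built. A class $z$ in the twisted equivariant $\K$-homology of $M\times V$ is represented by a controlled admissible operator $F$, odd in degree $0$, that commutes with $C_0(M\times V)$ modulo compacts and has $1-F^2$ locally compact. Such an $F$ is a cycle in our sense, and the \emph{assembly map} is $\mu(z)=[F]$.

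The \emph{Thom map} $\Th_V$ of \cite[\S5]{Kas80} is the Kasparov product with the Bott element, which is represented by $\ell(f_\kappa)$ for any $\kappa>0$. The class $\Th_V(z)$ is represented over $M$ by
\begin{equation}\label{eq:Th}
P=\ell(f_\kappa)+\varepsilon\,\sigma F\sigma,\qquad \sigma=(1-|f_\kappa|^2)^{1/4}.
\end{equation}
This is an instance of \cite[Proposition 18.10.1]{Bla98}: if $F_1$ is a self-adjoint contraction and $F_2'$ is an $F_2$-connection, then $F_1+(1-F_1^2)^{1/2}F_2'$ represents the product of $F_1$ and $F_2$, provided that it commutes with the left action modulo compacts. The positivity argument proving it applies unchanged to invariant operators. In our case $\sigma$ has compact support in $V$, so the proviso holds and $\sigma F\sigma-\sigma^2F$ is locally compact over $M$.

\begin{prp}\label{prp:compare}
We have $\Loc_V\circ\,\mu=\mu\circ\Th_V$.
\end{prp}

\begin{proof}
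The operator $P$ is controlled and admissible, so $\mu\Th_V(z)=[P]$. By Lemma~\ref{lem:basic}, in $\mathscr A(M)$ the function $f_\kappa$ commutes with $F$, and $\sigma^4(1-F^2)=0$. For $s\in[0,1]$ we therefore have, in $\mathscr A(M)$,
\[
\bigl((1-s)P+sL_{f_\kappa}(F)\bigr)^2=|f_\kappa|^2+\bigl((1-s)\sigma^2+s\bigr)^2F^2\ \ge\ |f_\kappa|^2+\sigma^4F^2=1 .
\]
So $[P]=[L_{f_\kappa}(F)]$ for small $\kappa$.
\end{proof}

Thus $\Loc_V$ is the index map $\mu\circ\Th_V\circ\,\mu^{-1}$ of \cite{Kub17}. Invertibility of $\mu$ is needed to write down that expression, but not to define $\Loc_V$, and we never use it.

\section{Controlled topological phases}

The geometric setting is that of \cite[Section 4]{Kub17}. We have
\[
\Euc^d=\Euc^{d-1}\times\R,\qquad \Euc^{d-1}=\Euc^n\times W,\qquad V=W\oplus\R e .
\]
The group $G$ acts properly and cocompactly on $\Euc^n$, orthogonally through $Q$ on $W$, and trivially on the last coordinate $t$. We take $e$ to be the outward normal, so that the material occupies $\Euc^d_+=\{t\le0\}$. Let $X\subset\Euc^d$ be an invariant Delone set, that is, a uniformly discrete and relatively dense subset. Let $X=Y_+\cup Y_-$, where $Y_\pm$ are invariant and at finite Hausdorff distance from the two half-spaces.

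\begin{defn}
A \emph{bulk system} is a graded module $\Hilb=\bigoplus_{x\in X}\Hilb_x$ with $\sup_x\dim\Hilb_x<\infty$, together with an invertible controlled admissible operator $H$. Its \emph{edge system} is the compression $\hat H$ of $H$ to $\bigoplus_{x\in Y_+}\Hilb_x$.
\end{defn}

On such a module every operator is locally compact. So $H$ is a gapped operator, and it has a class $[H]\in\K_0(\Euc^d)$. The next lemma shows that $\hat H$ is a cycle over $\Euc^{d-1}$, so that it has a class $[\hat H]\in\K_{-1}(\Euc^{d-1})$. These are the classes to which \cite{Kub17} applies the index maps. For the edge, regarding the module as one over $\Euc^{d-1}$ is the usual identification between the $\K$-theory of operators supported near the edge and that of the Roe algebra of the edge.

Let $\chi$ be the indicator of $Y_+\cup(\Euc^d_+\setminus X)$. It is invariant, and it agrees with the indicator of $\Euc^d_+$ outside a slab $|t|\le R$. For any gapped operator $H$ over $\Euc^d$, put
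\[
\cut(H)=\chi H\chi+(1-\chi)\Gamma=\Gamma+\chi(H-\Gamma)\chi .
\]
For a bulk system, this is the direct sum of $\hat H$ and an invertible operator.

\begin{lem}\label{lem:cut}
The operator $\cut(H)$ is a cycle over $\Euc^{d-1}$, and its class depends only on $[H]\in\K_0(\Euc^d)$.
\end{lem}

\begin{proof}
The commutator of $\chi$ with a controlled operator is supported in a slab. By Lemma~\ref{lem:basic}(1) and approximation,
\begin{equation}\label{eq:chi}
[\chi,K]\in J(\Euc^{d-1})\qquad\text{for all }K\in J(\Euc^d).
\end{equation}
Taking $K=H-\Gamma$ shows that $\chi H^{-1}\chi+(1-\chi)\Gamma$ is an inverse of $\cut(H)$ modulo $J(\Euc^{d-1})$.

The construction preserves paths, sums and trivial objects. Conjugating $H$ by a controlled unitary $u$ amounts to replacing $\chi$ by $u^*\chi u$. The difference $u^*\chi u-\chi$ is supported in a slab, so $\chi(H-\Gamma)\chi$ changes by an element of $J(\Euc^{d-1})$.
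\end{proof}

\section{Bulk-edge correspondence}

\begin{defn}
The \emph{bulk index} and the \emph{edge index} of a bulk system are
\[
\ind_b(H)=\Loc_V[H]\in\K_0(\Euc^n;V),\qquad
\ind_e(\hat H)=\Loc_W[\hat H]\in\K_{-1}(\Euc^n;W).
\]
We identify the two groups by \eqref{eq:per}.
\end{defn}

By Proposition~\ref{prp:compare}, these are the indices of \cite[Section 4]{Kub17}. There the common target is rewritten, by Morita equivalence, as a twisted $\K$-group ${}^\phi\K_Q^{n-d,c',\tau'+\nu}(B_\Pi)$ of the Brillouin torus. The same isomorphism is applied to both indices, so we omit it. The signs in \eqref{eq:HF} and \eqref{eq:per} and the orientation of the normal are left implicit in \cite{Kub17}. They have to be chosen coherently, already for $d=1$, and we have fixed such a choice.

\begin{thm}[Kubota]\label{thm:main}
For every bulk system, $\ind_b(H)=\ind_e(\hat H)$.
\end{thm}

\begin{proof}
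By Theorem~\ref{thm:vD}, $[H]=[H_F]$ for a normalized graded cycle $F$ on some module $\Hilb$ over $\Euc^d$ with grading $\Gamma$. Then $\ind_b(H)=\Loc_V[F]$, and $[\hat H]=[\cut(H_F)]$ by Lemma~\ref{lem:cut}.

\smallskip
\emph{Step 1: the edge is a domain wall.} Let $m=f_\kappa(t)$. We claim that for small $\kappa$,
\begin{equation}\label{eq:wall}
[\hat H]=[F+m\Gamma]\in\K_{-1}(\Euc^{d-1}).
\end{equation}
It suffices to show that the admissible operators
\[
T_s=(1-s)\cut(H_F)+s(F+m\Gamma),\qquad s\in[0,1],
\]
are invertible in $\mathscr A(\Euc^{d-1})$.

In this algebra $F$ and $m$ commute and $(1-F^2)(1-m^2)=0$, by Lemma~\ref{lem:basic}. So their joint spectrum lies on the boundary of the square $[-1,1]^2$. The function $\chi-\frac{1-m}2$ is supported in a slab, so \eqref{eq:chi} and Lemma~\ref{lem:basic}(1) give $\cut(H_F)=\Gamma+\frac{1-m}2(H_F-\Gamma)$. Hence $T_s=\alpha_s(F,m)+\beta_s(F,m)\Gamma$, where
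\begin{align*}
\alpha_s(a,b)&=(1-s)\,\tfrac{1-b}2\,\sin\pi a+sa,\\
\beta_s(a,b)&=(1-s)\Bigl(1-\tfrac{1-b}2\,(1+\cos\pi a)\Bigr)+sb .
\end{align*}
Now $\alpha_s$ is odd and $\beta_s$ is even in $a$, while $\Gamma$ anticommutes with $F$ and commutes with $m$. Therefore
\[
T_s^2=(\alpha_s^2+\beta_s^2)(F,m).
\]
It remains to see that $\alpha_s$ and $\beta_s$ have no common zero on the boundary of the square. For $s=0$, the pair $(\alpha_0,\beta_0)$ equals $(\sin\pi a,-\cos\pi a)$ on the side $b=-1$, and equals $(0,1)$ on the other three sides. For $s>0$, the two terms of $\alpha_s$ never have opposite signs, so $\alpha_s=0$ forces $a=0$. Then $b=\pm1$ and $\beta_s=b\ne0$. This proves \eqref{eq:wall}.

\smallskip
\emph{Step 2: the localizer of the wall is the localizer of the bulk.} Fix $\kappa$ small enough for \eqref{eq:wall}, and for Lemma~\ref{lem:loc} applied to $F$. Choose $\kappa'\le\kappa$ small enough for Lemma~\ref{lem:loc} applied to $F+m\Gamma$, and let $f'=f_{\kappa'}$ on $W$. Then $f(w+te)=f'(w)+m(t)e$ is a cutoff of slope $\kappa$ on $V$. Hence
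\begin{align*}
\ind_e(\hat H)&=[\,\ell(f')+m\,\varepsilon\Gamma+\varepsilon F\,]&&\text{on }S_W\otimes\Hilb,\\
\ind_b(H)&=[\,\ell(f')+m\,\ell(e)+\varepsilon F\,]&&\text{on }S_V\otimes\Hilb .
\end{align*}
The isomorphism \eqref{eq:per} restricts the second operator to the $+1$ eigenspace of $r(e)\varepsilon\Gamma$. That eigenspace is the range of the isometry
\[
\theta\colon S_W\otimes\Hilb\to S_V\otimes\Hilb,\qquad
\theta(\omega\otimes\xi)=\frac{\omega\otimes\xi+(\omega\wedge e)\otimes\Gamma\xi}{\sqrt2}.
\]
Substitution shows that $\theta$ intertwines the actions of $G$, of functions on $\Euc^d$, of $\ell(W)$ and $r(W)$, and of $\varepsilon F$, and that $\ell(e)\theta=\theta\,\varepsilon\Gamma$. So the restriction of the second operator is the first.
\end{proof}

\begin{exmp}
For the integer quantum Hall effect, $G$ is trivial, $d=2$ and $W=\R$. If $w\in W$ is a unit vector, the localizer of $\hat H$ is odd for the grading $ir(w)$. Its off-diagonal entries are $\hat H\pm if_\kappa(y)$, where $y$ is the coordinate along the edge. So for small $\kappa$ the common value of the two indices is, up to an orientation sign, the Fredholm index of $\hat H+if_\kappa(y)$.
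\end{exmp}

\begin{remk}
Both indices are additive and invariant under homotopy, and the edge index vanishes on invertible operators. An on-site bulk Hamiltonian has an invertible edge system, so its bulk index vanishes by Theorem~\ref{thm:main}. Hence both indices are invariants of the controlled topological phases of \cite{Kub17}. The coarse Baum--Connes theorem gives the further information that $\Loc_V$ is bijective, so that the index is a complete invariant of the class in the Roe algebra. That is a classification result, which we have not reproved and which the correspondence does not require.
\end{remk}

\end{document}
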